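\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\BT}{\mathbb T}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\A}{\alpha}
\newcommand{\B}{\beta}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\p}{\psi^3}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title[Jacobi's cubic transformation and power operations]{Jacobi's cubic transformation and power operations on Morava $E$-theory at the prime 3}
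\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, by hand, of Zhu's description of the power operations for a Morava $E$-theory of height 2 at the prime 3. In a suitable coordinate the total power operation is Jacobi's cubic transformation $z\mapsto z(\A+z^2)/(1+\A z^2)$, and all relations in the Dyer--Lashof algebra follow from this formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a Morava $E$-theory of height $n$, and let $A$ be a $K(n)$-local commutative $E$-algebra. The extended powers of $A$ produce operations on $A_*=\pi_*A$. The additive ones in degree zero are organized by a ring $\G$, the \emph{Dyer--Lashof algebra} of $E$.

Work of Ando, Hopkins, and Strickland \cite{AHS,Str98} expresses $\G$ in terms of isogenies of formal groups which deform Frobenius. Rezk \cite{cong} showed that the remaining structure on $A_*$ is accounted for by one congruence. These theorems hold at all heights and primes, but they supply no formulas. For a presentation of $\G$ one has to find the universal isogeny.

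Rezk did this at height 2 and the prime 2 in \cite{h2p2}, and Zhu did it at the prime 3 in \cite{p3}. Zhu first determines the 3-torsion points of an elliptic curve, over an extension of degree 8. He then expands the quotient isogeny as a power series by computer and solves for its target. A separate argument, with the trace of Frobenius and rigidity, identifies a composite of two isogenies. In \cite{me} he later obtained presentations at all primes from the behavior of modular forms at the cusps and the Atkin--Lehner involution, together with Rezk's Koszul theorem \cite{Koszul}.

Our aim is a simpler proof of the main theorem of \cite{p3}, stated below as Theorem \ref{thm:main}. We observe that the formal group used there has a coordinate $z$ in which the invariant differential is $dz/\sqrt{1+\frac t4z^2+z^4}$. The total power operation then becomes
\[
 \p(z)=z\,\frac{\A+z^2}{1+\A z^2},\qquad \p(t)=6\B-\B^3-\A,
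\]
where $\A\B=-3$ and $t=6\A-\A^3-\B$. The proof is one identity between palindromic sextics, which we check at one coefficient and at the points $\pm1$. Universality follows by comparing ranks, and the Adem relations follow by exchanging $\A$ and $\B$. We never compute a torsion point or a sum in the group law, and we use neither modular forms nor the Koszul theorem.

\subsection{Outline of the paper}

In Section \ref{sec:total} we introduce the coordinate $z$, verify the cubic transformation, and identify it with the total power operation.

In Section \ref{sec:individual} we read off the relations among the individual operations and prove Theorem \ref{thm:main}.

Section \ref{sec:K(1)} is a short supplement on the $K(1)$-local operation.

\begin{rmk}
Besides standard facts on formal groups, transfers, and extended powers, the proof takes Theorems \ref{thm:AHS} and \ref{thm:Rezk} as given. Both belong to the general theory at arbitrary height, on which \cite{p3} also rests. No result of \cite{p3} or \cite{me} enters the proof of Theorem \ref{thm:main}.
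\end{rmk}

\subsection{Acknowledgements}

The cubic transformation, and the fact that two such transformations compose to triplication up to sign, are Jacobi's \cite{Jacobi}. In the variable $X=z^{-2}$ it is the known 3-isogeny of Montgomery curves (see \cite{CH}). The formal group law we use is Euler's, familiar in topology from elliptic genera \cite{LRS}.

Deriving Adem relations from a composite isogeny, and finishing with a transfer argument and a rank count, is Rezk's plan \cite[Section 4]{h2p2}, which Zhu also follows. The relation $\A\B=-3$ appears in \cite{p3}, and the exchange of $\A$ and $\B$ corresponds to the Atkin--Lehner involution of \cite{me}. What we add is the recognition of Zhu's isogeny as Jacobi's, and the proof that results from it.

\subsection{Conventions}

We write $\BZ_9=\BZ_3[i]$, with $i^2=-1$, for the Witt vectors of $\BF_9$. Unmarked tensor products are over $E_0$. The square root of a power series with constant term 1 is the one with constant term 1. Operations act on the left, as in \cite{h2p2,p3}. Statement numbers in \cite{p3} refer to its arXiv version of October 2012.

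\section{Total power operations}
\label{sec:total}

\subsection{A Morava $E$-theory spectrum and a coordinate}

Let $E_0=\BZ_9\llbracket h\rrbracket$, and let $c\in E_0$ be the square root of $h-1$ which is congruent to $i$ modulo $(3,h)$. The spectrum $E$ of \cite{p3} is the Morava $E$-theory whose formal group is the completion $\widehat C$ of
\[
 C\colon\ y^2+cxy+cy=x^3+x^2
\]
at the identity. (Remark \ref{rmk:LT} confirms that $\widehat C$ is a universal deformation of height 2.) The coordinate $u=x/y$ gives a generator, also written $u$, of $\omega=\pi_2E=\widetilde E^0S^2$. Put
\[
 t=h-9=c^2-8,\qquad\text{so that}\qquad E_0=\BZ_9\llbracket t\rrbracket .
\]

\begin{prop}
\label{prop:z}
There is a coordinate $z=u+O(u^2)$ on $\widehat C$ whose formal group law $\BG_t$ has coefficients in $\BZ[\frac12][t]$ and has invariant differential
\[
 \eta_t=\frac{dz}{\sqrt{1+\frac t4z^2+z^4}} .
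\]
\end{prop}

\begin{proof}
With $X=x+1$ and $Y=y+cX/2$, the equation of $C$ becomes
\[
 Y^2=X(X-1)^2+\tfrac{c^2}4X^2=X^3+\tfrac t4X^2+X .
\]
In the coordinate $\zeta=X/Y=u+O(u^2)$, the group law and the series $1/X=\zeta^2(1+O(\zeta))$ have coefficients in $\BZ[\frac12][t]$ \cite[IV.1]{AEC}. As 2 is invertible, $1/X$ has a square root $z=\zeta+O(\zeta^2)$ over this ring. Then $X=z^{-2}$ and $Y=z^{-3}\sqrt{1+\frac t4z^2+z^4}$, so $-dX/2Y=\eta_t$.
\end{proof}

Specializing $t$ defines $\BG_r$ and $\eta_r$ for any element $r$ of a $\BZ[\frac12]$-algebra. If the algebra is torsion free, then $\int\eta_r$ is the logarithm of $\BG_r$. In that case a series $f=\lambda z+O(z^2)$ is a homomorphism $\BG_r\to\BG_{r'}$ exactly when it pulls $\eta_{r'}$ back to $\lambda\eta_r$, and a homomorphism is determined by $\lambda$.

\subsection{The cubic transformation}

Define
\[
 R=E_0[\A]/\big(w(\A)\big),\qquad w(\A)=\A^4-6\A^2+t\A-3 .
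\]
Set $\B=-\A^3+6\A-t$ and $t'=6\B-\B^3-\A$. Then
\begin{equation}
\label{sym}
 \A\B=-3,\qquad t=6\A-\A^3-\B,\qquad t'=6\B-\B^3-\A .
\end{equation}
The ring $R$ is free of rank 4 over $E_0$, hence torsion free. Since $w\equiv\A^4$ modulo $(3,h)$, it is a complete local ring with residue field $\BF_9$, and $\A,\B,t,t'$ lie in its maximal ideal.

\begin{prop}[Jacobi]
\label{prop:Jacobi}
Over $R$, the series
\[
 \f_\A(z)=z\,\frac{\A+z^2}{1+\A z^2}\qquad\text{and}\qquad \f_\B(z)=z\,\frac{\B+z^2}{1+\B z^2}
\]
are homomorphisms $\BG_t\to\BG_{t'}$ and $\BG_{t'}\to\BG_t$ respectively.
\end{prop}

\begin{proof}
The calculation uses only \eqref{sym}, which is symmetric under $(\A,t)\leftrightarrow(\B,t')$, so we treat only $\f_\A$. Put $s=z^2$. Since $3-\A^2=-\A(\A+\B)$,
\[
 \frac{d\f_\A}{dz}=\frac{\A+(3-\A^2)s+\A s^2}{(1+\A s)^2}=\A\,\frac{1-(\A+\B)s+s^2}{(1+\A s)^2}.
\]
Thus $\f_\A$ pulls $\eta_{t'}$ back to $\A\eta_t$ provided that
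\begin{multline}
\label{sextic}
 \big(1-(\A+\B)s+s^2\big)^2\big(1+\tfrac t4s+s^2\big)\\
 =(1+\A s)^4+\tfrac{t'}4\,s(\A+s)^2(1+\A s)^2+s^2(\A+s)^4 ,
\end{multline}
because the right side is $(1+\A s)^4(1+\frac{t'}4\f_\A^2+\f_\A^4)$.

Both sides of \eqref{sextic} are palindromic of degree 6 in $s$, with constant term 1. Their linear coefficients agree, since by \eqref{sym}
\[
 t-8(\A+\B)=-\A^3-2\A-9\B=16\A+\A^2t' .
\]
Their difference therefore has the form $s^2(a+bs+as^2)$. As 2 is invertible, it is zero if it vanishes at $s=\pm1$. Again by \eqref{sym},
\begin{equation}
\label{factor}
\begin{gathered}
 \A+\B-2=(1+\A)(1+\B),\\
 t+8=-(1+\A)^3(1+\B),\qquad t'+8=-(1+\A)(1+\B)^3 .
\end{gathered}
\end{equation}
At $s=1$ the two sides of \eqref{sextic} are $\frac14(\A+\B-2)^2(t+8)$ and $\frac14(1+\A)^4(t'+8)$, and both equal $-\frac14(1+\A)^5(1+\B)^3$. The case $s=-1$ is the same calculation for $(-\A,-\B,-t,-t')$, which also satisfies \eqref{sym}.
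\end{proof}

\subsection{The universal isogeny and the total power operation}

Let $R_d$ be the quotient of $E^0B\Sigma_{3^d}$ by the transfers from the subgroups $\Sigma_j\times\Sigma_{3^d-j}$ with $0<j<3^d$. For a $K(2)$-local commutative $E$-algebra $A$, the power map $P_{3^d}\colon A_0\to A^0B\Sigma_{3^d}=A_0\otimes E^0B\Sigma_{3^d}$ induces a ring homomorphism
\[
 \psi^{3^d}\colon A_0\to A_0\otimes R_d .
\]
Pairing with $\psi^{3^d}$ identifies $\G[d]=\Hom_{E_0}(R_d,E_0)$ with a module of natural operations on $A_0$. The Dyer--Lashof algebra is $\G=\bigoplus_d\G[d]$. It is a graded twisted bialgebra over $E_0$: the product is composition, and the coproduct and counit are dual to the ring structures of the $R_d$ \cite[Sections 5 and 6]{cong}.

Let $B$ be a complete Noetherian local ring with a local homomorphism $E_0\to B$. A \emph{deformation of $\Frob^d$ over $B$} is a pair $(\tau,f)$, consisting of a local homomorphism $\tau\colon E_0\to B$ and a homomorphism $f\colon\BG_t\to\BG_{\tau(t)}$ over $B$, such that
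\[
 \tau(r)\equiv r^{3^d}\ \ (r\in E_0)\qquad\text{and}\qquad f(z)\equiv z^{3^d}
\]
modulo the maximal ideal of $B$. This is the notion of \cite[11.3]{cong}, with the target recorded by its Lubin--Tate classifying map $\tau$.

\begin{thm}[{\cite[Theorem 1.1]{Str98}, \cite[Theorem B and its proof]{cong}}]
\label{thm:AHS}
\mbox{}
\begin{enumerate}[\upshape(i)]
\item The ring $R_d$ is free over $E_0$. Its rank is the number of subgroups of order $3^d$ in $(\mathbb Q_3/\BZ_3)^2$, namely $1+3+\cdots+3^d$.
\item The $E_0$-algebra maps $\chi\colon R_d\to B$ correspond bijectively to the deformations of $\Frob^d$ over $B$, by
\[
 \tau=\chi\circ\psi^{3^d}|_{E_0},\qquad f=\chi\big(\psi^{3^d}(z)\big),
\]
where $z\in E^0\mathbb{CP}^\infty=E_0\llbracket z\rrbracket$.
\item Let $f^*\colon A_0\otimes_\tau B\to A_0\otimes B$ be the $B$-linear extension of $(1\otimes\chi)\psi^{3^d}$. If $(\tau',g)$ is a deformation of $\Frob^e$ over $B$, regarded as an $E_0$-algebra through $\tau$, then $(g\circ f)^*=f^*\circ g^*$.
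\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:psi}
There is an isomorphism of $E_0$-algebras $R_1\cong R$ under which $\p\colon E_0\to R$ is the continuous homomorphism $\tau$ with
\[
 \tau(i)=-i,\qquad\tau(t)=t',
\]
and under which $\p(z)=\f_\A(z)$.
\end{cor}

\begin{proof}
The map $\tau$ induces the cubing map on $\BF_9$, and $\f_\A\equiv z^3$ modulo $\A$. By Proposition \ref{prop:Jacobi}, $(\tau,\f_\A)$ is a deformation of Frobenius over $R$. The image of its classifying map $R_1\to R$ contains the linear coefficient $\A$ of $\f_\A$. This map is thus a surjection of free $E_0$-modules of rank 4, hence an isomorphism.
\end{proof}

From now on we identify $R_1$ with $R$. Note that the classifying map of any deformation of Frobenius sends $\A$ to the linear coefficient of the isogeny.

We shall need a few expansions in the basis $1,\A,\A^2,\A^3$. Multiplying the definition of $\B$ by $\B$ gives $\B^2=3\A^2-18-t\B$, and then $\B^3=-9\A-18\B-t\B^2$. Hence
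\begin{equation}
\label{beta}
\begin{aligned}
 \B&=-t+6\A-\A^3,\\
 \B^2&=(t^2-18)-6t\A+3\A^2+t\A^3,\\
 \B^3&=(36t-t^3)+(6t^2-117)\A-3t\A^2+(18-t^2)\A^3,
\end{aligned}
\end{equation}
and so
\begin{equation}
\label{tprime}
 \p(t)=t'=(t^3-42t)+(152-6t^2)\A+3t\A^2+(t^2-24)\A^3 .
\end{equation}

\begin{rmk}
Since $h=t+9$, equation \eqref{tprime} is the formula for $\p(h)$ in \cite[Corollary 9]{p3}. The formula for $\p(c)$ there follows too. By \eqref{factor}, $\big(c\,\p(c)\big)^2=(t+8)(t'+8)=(\A+\B-2)^4$. Both $c\,\p(c)$ and $(\A+\B-2)^2$ reduce to 1 in $\BF_9$, so $\p(c)=(\A+\B-2)^2/c$.
\end{rmk}

\section{Individual power operations}
\label{sec:individual}

\subsection{A composite of cubic transformations}

\begin{prop}
\label{prop:composite}
On $\BG_t$ over $R$ we have $\f_\B\circ\f_\A=[-3]$.
\end{prop}

\begin{proof}
Both sides are endomorphisms of $\BG_t$ with linear coefficient $\A\B=-3$.
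\end{proof}

\begin{rmk}
\label{rmk:LT}
Over $R/(\A)=E_0/3$ we have $\B=-h$, so that
\[
 [-3](z)\equiv z^3\,\frac{z^6-h}{1-hz^6}\pmod 3 .
\]
Thus the special fiber of $\BG_t$ has height 2, and $\BG_t$ is its universal deformation by the criterion of Lubin and Tate \cite{LT}. This uses only Propositions \ref{prop:z}, \ref{prop:Jacobi}, and \ref{prop:composite}, which do not involve the spectrum $E$.
\end{rmk}

\subsection{Relations among the individual operations}

\begin{defn}
Let $Q_0,\dots,Q_3\in\G[1]$ be the basis dual to $1,\A,\A^2,\A^3$. Thus $\p(x)=\sum_kQ_k(x)\A^k$ for $x\in A_0$.
\end{defn}

\begin{prop}
\label{prop:Q}
The operations $Q_k$ have the following properties.
\begin{enumerate}[\upshape(i)]
\item They are $\BZ_3$-linear, $Q_0(1)=1$, and $Q_k(1)=0$ for $k\neq0$.

\item \emph{Commutation relations.} In $\G$ we have $Q_k\,i=-i\,Q_k$ and
\begin{align*}
 Q_0\,t&=(t^3-42t)Q_0+(3t^2-72)Q_1+9t\,Q_2+24Q_3,\\
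 Q_1\,t&=(152-6t^2)Q_0-18t\,Q_1-72Q_2+t\,Q_3,\\
 Q_2\,t&=3t\,Q_0+8Q_1-24Q_3,\\
 Q_3\,t&=(t^2-24)Q_0+3t\,Q_1+8Q_2 .
\end{align*}

\item \emph{Adem relations.}
\begin{align*}
 Q_1Q_0&=-6Q_0Q_1+3Q_2Q_1+6t\,Q_0Q_2+18Q_1Q_2-9Q_3Q_2\\
       &\qquad+(117-6t^2)Q_0Q_3-18t\,Q_1Q_3-54Q_2Q_3,\\
 Q_2Q_0&=3Q_3Q_1-3Q_0Q_2+3t\,Q_0Q_3+9Q_1Q_3,\\
 Q_3Q_0&=Q_0Q_1-t\,Q_0Q_2-3Q_1Q_2+(t^2-18)Q_0Q_3+3t\,Q_1Q_3+9Q_2Q_3 .
\end{align*}

\item \emph{Cartan formulas.} With $S_n=\sum_{j+k=n}Q_j(x)Q_k(y)$,
\begin{align*}
 Q_0(xy)&=S_0+3S_4+18S_6,& Q_1(xy)&=S_1-tS_4+3S_5-6tS_6,\\
 Q_2(xy)&=S_2+6S_4-tS_5+39S_6,& Q_3(xy)&=S_3+6S_5-tS_6 .
\end{align*}

\item On $\omega=\widetilde E^0S^2$ we have $Q_1(u)=u$ and $Q_k(u)=0$ for $k\neq1$.

\item The map $R_1\to E_0/3$ classifying the Frobenius isogeny $z\mapsto z^3$ is the reduction of $Q_0\in\Hom_{E_0}(R_1,E_0)$ modulo $3$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\p$ is a ring homomorphism which restricts to $\tau$ on $E_0$, we get (i) and the relation for $i$. We also get (iv), from
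\[
 \A^4=3-t\A+6\A^2,\qquad \A^5=3\A-t\A^2+6\A^3,\qquad \A^6=18-6t\A+39\A^2-t\A^3 .
\]
For (ii), compare coefficients in $\p(tx)=\sum_jQ_j(x)\,\A^jt'$, using \eqref{tprime} and its successive multiples
\begin{align*}
 \A t'&=(3t^2-72)-18t\A+8\A^2+3t\A^3,\\
 \A^2t'&=9t-72\A+8\A^3,\\
 \A^3t'&=24+t\A-24\A^2 .
\end{align*}
Restricting $\p(z)=\f_\A(z)$ to $S^2\subset\mathbb{CP}^\infty$ gives $\p(u)=u\A$, which is (v). The map in (vi) sends $\A$ to the linear coefficient of $z^3$, which is 0. This proves (vi).

For (iii), let $\iota\colon E_0\to R$ be the inclusion. The pair $(\iota,\f_\B)$ is a deformation of Frobenius over $R$, regarded as an $E_0$-algebra through $\tau$. Its classifying map sends $\A$ to $\B$. By Theorem \ref{thm:AHS}(iii) and Proposition \ref{prop:composite},
\[
 [-3]^*(x\otimes1)=\f_\A^*\Big(\sum_kQ_k(x)\otimes\B^k\Big)=\sum_{j,k}Q_jQ_k(x)\otimes\A^j\B^k .
\]
The deformation $(\iota,[-3])$ of $\Frob^2$ is already defined over $E_0$. Its classifying map therefore factors through $E_0$, and the sum lies in $A_0\otimes1$.

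Write $Q_{jk}=Q_jQ_k(x)$. Since $\A\B=-3$, the terms with $j=k$ lie in $A_0\otimes1$, and the others add up to
\[
 (Q_{10}-3Q_{21}+9Q_{32})\A+(Q_{20}-3Q_{31})\A^2+Q_{30}\A^3+U\B+V\B^2+Q_{03}\B^3,
\]
where $U=Q_{01}-3Q_{12}+9Q_{23}$ and $V=Q_{02}-3Q_{13}$. By \eqref{beta}, the vanishing of the coefficients of $\A$, $\A^2$, and $\A^3$ reads
\begin{align*}
 Q_{10}-3Q_{21}+9Q_{32}+6U-6tV+(6t^2-117)Q_{03}&=0,\\
 Q_{20}-3Q_{31}+3V-3t\,Q_{03}&=0,\\
 Q_{30}-U+tV+(18-t^2)Q_{03}&=0 .
\end{align*}
These are the three Adem relations.
\end{proof}

\subsection{The Dyer--Lashof algebra}

\begin{defn}
\label{def:gamma}
\mbox{}
\begin{enumerate}[(i)]
\item Let $\g=\bigoplus_d\g[d]$ be the graded ring generated over $E_0$ by elements $q_0,\dots,q_3$ of degree 1 which commute with $\BZ_3$, subject to the relations of Proposition \ref{prop:Q}(ii) and (iii) with $q_k$ in place of $Q_k$. The commutation relations are extended from polynomials to power series by continuity. The formulas in (i), (iv), and (v) of that proposition prescribe a counit, a coproduct, and a $\g$-module structure on $\omega=E_0u$. That these are well defined is part of Theorem \ref{thm:main}.

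\item An \emph{$\omega$-twisted $\BZ/2$-graded $\g$-ring}, or \emph{graded $\g$-ring} for short, is a commutative monoid in pairs $(M^0,M^1)$ of $\g$-modules \cite[Section 2]{cong}. Here the tensor product of two odd parts is $M^1\otimes N^1\otimes\omega$, and the usual sign rule applies. We regard $A_*$ as the pair $(A_0,A_{-1})$.

\item Let $\CC$ be the category of 3-torsion-free graded $\g$-rings in which $q_0x\equiv x^3$ modulo 3 for all even $x$. Each has an operation $\theta$ on its even part, defined by $q_0x=x^3+3\theta(x)$. Following \cite[2.6]{h2p2}, a graded $\g$-ring is \emph{amplified} if it is equipped with an operation $\theta$ on its even part which satisfies all the identities valid in $\CC$.
\end{enumerate}
\end{defn}

\begin{rmk}
These are the $\g$ and $\omega$ of \cite[Definition 17]{p3}, with the same generators. To compare the formulas, use $t=h-9$, $q_kh=q_kt+9q_k$, and
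\begin{align*}
 t^3-42t+9&=h^3-27h^2+201h-342,& t^2-24&=h^2-18h+57,\\
 152-6t^2&=-6h^2+108h-334,& t^2-18&=h^2-18h+63,\\
 117-6t^2&=-6h^2+108h-369.
\end{align*}
\end{rmk}

The passage from additive operations to all operations is the following general theorem.

\begin{thm}[Rezk {\cite[Sections 3 and 4, Theorem A and its proof]{cong}}; see also {\cite[Section 5]{cofree}}]
\label{thm:Rezk}
There is a monad $\BT$ on $E_*$-modules with the following properties.
\begin{enumerate}[\upshape(i)]
\item The homotopy of a $K(2)$-local commutative $E$-algebra is naturally a $\BT$-algebra. If $M$ is a finite free $E$-module and $\BP_E(M)$ is the free commutative $E$-algebra on it, then $\BT(\pi_*M)$ is a free $E_*$-module whose completion at $(3,h)$ is $\pi_*L_{K(2)}\BP_E(M)$.
\item Every $\BT$-algebra has an underlying $\omega$-twisted $\BZ/2$-graded $\G$-ring. Let $\sigma\in\G[1]$ lift the map $R_1\to E_0/3$ which classifies Frobenius. The forgetful functor is an equivalence from the $3$-torsion-free $\BT$-algebras to the $3$-torsion-free graded $\G$-rings in which $\sigma x\equiv x^3$ modulo $3$ for all even $x$.
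\end{enumerate}
\end{thm}

We also write out the transfer argument indicated in \cite[Section 4]{h2p2}.

\begin{lem}
\label{lem:gen}
The ring $\G$ is generated over $E_0$ by $\G[1]$.
\end{lem}

\begin{proof}
Let $d\geq2$, $m=3^{d-1}$, and $H=\Sigma_m\wr\Sigma_3\subset\Sigma_{3m}$. The orders of $H$ and $\Sigma_{3m}$ both have 3-adic valuation $(3m-1)/2$. So if $\tr$ is the transfer from $H$, then $\tr(1)$ is a unit in the local ring $E^0B\Sigma_{3m}$.

The external power $P_3\colon A^0B\Sigma_m\to A^0BH$ has the following standard properties (see \cite{BMMS}). It is multiplicative, and it is additive modulo transfers from $\Sigma_m\wr(\Sigma_1\times\Sigma_2)$. It takes transfers from $K\subset\Sigma_m$ to transfers from $K\wr\Sigma_3$. Finally, $P_3P_m=\res_HP_{3m}$.

Lift a basis of $R_{d-1}$ to classes $e_l\in E^0B\Sigma_m$, and let $T_l\in\G[d-1]$ be the dual basis. Lift $\A$ to $E^0B\Sigma_3$ and pull it back to $a\in E^0BH$. Modulo transfers from intransitive subgroups we have $P_m(x)\equiv\sum_lT_l(x)e_l$, and hence
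\[
 \res_HP_{3m}(x)\equiv\sum_{j,l}Q_jT_l(x)\,a^jP_3(e_l).
\]
Applying $\tr$ gives, in $A_0\otimes R_d$,
\[
 \psi^{3^d}(x)=\sum_{j,l}Q_jT_l(x)\otimes\tr(1)^{-1}\tr\big(a^jP_3(e_l)\big).
\]
Thus every element of $\G[d]$ is an $E_0$-linear combination of the $Q_jT_l$.
\end{proof}

\begin{thm}[{cf.~\cite[Theorem 19]{p3}}]
\label{thm:main}
The assignment $q_k\mapsto Q_k$ is an isomorphism $\g\cong\G$ of graded twisted bialgebras over $E_0$, compatible with the actions on $\omega$. The monomials $q_0^mq_{k_1}\cdots q_{k_n}$, with $m,n\geq0$ and $k_j\in\{1,2,3\}$, form a basis of $\g$ as a left $E_0$-module.

For every $K(2)$-local commutative $E$-algebra $A$, the homotopy $A_*$ is naturally an $\omega$-twisted $\BZ/2$-graded amplified $\g$-ring. If $F_d$ is the free such ring on one generator of degree $d\in\BZ$, then
\[
 \pi_*L_{K(2)}\BP_E(\Sigma^dE)\cong(F_d)^\wedge_{(3,h)} .
\]
\end{thm}

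\begin{proof}
Proposition \ref{prop:Q} gives a homomorphism of graded rings $\g\to\G$, and it is surjective by Lemma \ref{lem:gen}. We claim that for $r\geq1$
\[
 \g[r]=E_0\,q_0^r+\sum_{k=1}^3\g[r-1]\,q_k .
\]
For $r=1$ this follows from the commutation relations. For $r\geq2$ we have $\g[r]=\sum_{k=0}^3\g[r-1]q_k$, and by induction
\[
 \g[r-1]\,q_0=E_0\,q_0^r+\sum_{k=1}^3\g[r-2]\,q_kq_0 .
\]
No term on the right side of an Adem relation ends in $q_0$, so the claim follows.

Hence $\g[r]$ is spanned by the stated monomials of degree $r$, of which there are $1+3+\cdots+3^r$. Their images span $\G[r]$, which is free of that rank by Theorem \ref{thm:AHS}(i), so they form a basis of it. Therefore the monomials are a basis of $\g$, and $\g\cong\G$. By Proposition \ref{prop:Q}(i), (iv), and (v), the counit, the coproduct, and the action on $\omega$ are those prescribed in Definition \ref{def:gamma}.

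By Proposition \ref{prop:Q}(vi) we may take $\sigma=Q_0$ in Theorem \ref{thm:Rezk}. So $\CC$ is equivalent to the category of 3-torsion-free $\BT$-algebras, and it contains the free $\BT$-algebras on finitely many generators. The element $\theta(x)$ of the free $\BT$-algebra on a generator $x$ of degree 0 defines a natural operation on all $\BT$-algebras. An identity valid in $\CC$ holds in these free $\BT$-algebras, hence in every $\BT$-algebra. Thus $A_*$ is an amplified graded $\g$-ring.

Finally, by the definition of $F_d$, any two distinct elements of it are separated by a map to an object of $\CC$. So $F_d$ is 3-torsion free, and it is the free object of $\CC$ on a generator of degree $d$. The same is true of $\BT(\pi_*\Sigma^dE)$. The two are therefore isomorphic, and Theorem \ref{thm:Rezk}(i) gives the last assertion.
\end{proof}

\section{$K(1)$-local power operations}
\label{sec:K(1)}

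Let $F=L_{K(1)}E$, so that $F_0=\BZ_9(\!(h)\!)^\wedge_3$. As explained in \cite[Section 4]{p3}, the operation $\psi_F^3$ on $F_0$ comes from $\p$ by sending $\A$ to the root of $w$ in $3F_0$. This too can be evaluated by hand. Iterating $\A=(3+6\A^2-\A^4)/t$ gives $\A=3t^{-1}+54t^{-3}+O(t^{-5})$, and \eqref{tprime} becomes
\[
 \psi_F^3(t)=t^3-60t+186t^{-1}+O(t^{-3}).
\]
With $h=t+9$ we recover Zhu's expansion
\[
 \psi_F^3(h)=h^3-27h^2+183h-180+186h^{-1}+1674h^{-2}+O(h^{-3}).
\]

\end{document}
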